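# Finite-time blow-up and the critical sensitivity in a model of urban crime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the urban crime model of Short et al. has solutions that blow up in finite time in every dimension $n\ge3$. This holds for every sensitivity $\chi>1$ and every sufficiently small fixed diffusion ratio $\varepsilon$, in any smooth bounded domain and with any prescribed mass. In contrast, all solutions are global if $\chi+\varepsilon<1$. Thus $\chi=1$ is the critical sensitivity for small $\varepsilon$. We also remove the large-mass hypothesis from the unboundedness theorem of Fuest and Heihoff, for all $\chi>0$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain. We study

$$
\begin{cases}
u_t=\frac1\varepsilon\Delta u-\frac\chi\varepsilon\nabla\cdot\left(\frac uv\nabla v\right)-\kappa uv+h_1,\\
v_t=\Delta v-v+uv+h_2,\\
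\partial_\nu u=\partial_\nu v=0\ \text{ on }\partial\Omega,\qquad (u,v)|_{t=0}=(u_0,v_0),
\end{cases}\tag{1.1}
$$

with constants $\varepsilon,\chi,\kappa>0$ and $h_1,h_2\ge0$. Short et al. [13] introduced this model, with $\chi=2$, for a density $u$ of offenders and an attractiveness field $v$.

We use the standard local theory (see Lemma 2.1 in [8] and in [11]). For $0\le u_0\in C(\overline\Omega)$ and $v_0\in W^{1,\infty}(\Omega)$ positive on $\overline\Omega$, there is a unique maximal classical solution. It satisfies $v\ge e^{-t}\min v_0$. If its existence time $T_{\max}$ is finite, then $u$ is unbounded.

### Known results

For $\varepsilon=\kappa=1$, classical solutions are global if $n=1$ (Rodríguez–Winkler [12]), if $\chi<2/n$ (Freitag [6]), or under smallness assumptions on the data (Ahn–Kang–Lee [1], Tao–Winkler [14]). Li–Xiang [11] and Le [10] recently proved global existence when strong logistic damping is added.

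To my knowledge, no finite-time blow-up has been proved for (1.1); see the recent account in [11]. The best result in that direction is due to Fuest and Heihoff [8, Theorem 1.1], who build on an idea of Winkler [15]. Let $n\ge3$, let $\Omega$ be a ball, and let $\chi>0$, $\kappa=\varepsilon$, $h_1=h_2=0$. For $T>0$ and *sufficiently large* mass $\int_\Omega u_0$, they find $v_0$ such that

$$
\limsup_{\varepsilon\searrow0}\ \sup_{0<t<\min\{T,T_{\max,\varepsilon}\}}\|u_\varepsilon(t)\|_{L^p}=\infty\qquad\text{for all }p>\tfrac n2 .\tag{1.2}
$$

This does not say that any single solution is unbounded.

### New results

We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants.

**Theorem 1 (finite-time blow-up).** *For each $n\ge3$ there is $c_n>0$ with the following property. Assume one of the conditions*

- *(a) $\chi>1$ and $0<\varepsilon\le c_n\min\{1,(\chi-1)^4\}$;*
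- *(b) $\chi>2$ and $\varepsilon=\frac{n-2}{2n}\chi$.*

*Let $\Omega,\kappa,h_1,h_2$ and $x_0\in\Omega$ be arbitrary. Let $\bar u,\bar v\in C^\infty(\overline\Omega)$ be positive with zero normal derivatives, and let $1\le p<n/2$ and $\omega>0$.*

*Then there are $T\in(0,\omega)$, $\beta\in(1/\chi,1)$ and a positive solution $u,v\in C^\infty(\overline\Omega\times[0,T))$ of (1.1) such that*

$$
\int_\Omega u_0=\int_\Omega\bar u,\qquad \|u_0-\bar u\|_{L^p}+\|v_0-\bar v\|_{L^p}<\omega,
$$

*and, on $\overline\Omega\times[0,T)$,*

$$
u\asymp\big(T-t+|x-x_0|^2\big)^{-1},\qquad v\asymp\big(T-t+|x-x_0|^2\big)^{-\beta}.\tag{1.3}
$$

*In particular, $\|u(t)\|_{L^q}\to\infty$ as $t\nearrow T$ for every $q\ge n/2$.*

Case (a) includes the modelling value $\chi=2$. Case (b) includes equal diffusivities, $\varepsilon=1$, with $\chi=2n/(n-2)$.

**Theorem 2 (global existence).** *Let $n\ge1$ and $\chi+\varepsilon<1$. Then every solution of (1.1) is global.*

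Together, these theorems give a sharp threshold: **for $n\ge3$, $\chi\ne1$ and all sufficiently small $\varepsilon$, finite-time blow-up occurs in (1.1) if and only if $\chi>1$.**

For $\chi<1$, therefore, (1.2) cannot be upgraded to blow-up. It does hold for every mass, which answers a question raised in [8].

**Theorem 3 (no mass condition).** *Let $n\ge3$, $\Omega=B_R$, $\chi>0$, $\kappa=\varepsilon$ and $h_1=h_2=0$. For every $m_0>0$ and $T>0$ there is a positive $v_0\in C^2(\overline\Omega)$ such that (1.2) holds for all nonnegative $u_0\in C(\overline\Omega)$ with $\int_\Omega u_0\ge m_0$.*

We do not decide whether blow-up occurs for $\chi=1$ or in dimension two.

### Method

Section 2 constructs a backward self-similar solution of the leading part of (1.1), by a two-parameter shooting argument of Ważewski type. Section 3 transplants it into $\Omega$ by adjusting finitely many unstable modes. This general strategy is known for the semilinear heat equation [3] and the parabolic–elliptic Keller–Segel system [4]. Our version needs only a bound on the essential spectrum. Sections 4 and 5 prove Theorems 2 and 3. Auxiliary notation is local to each proof.

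## 2. Self-similar profiles

Take $\sqrt\varepsilon\,(x-x_0)$ as the new space variable, keeping the names $x$ and $\Omega$. Put

$$X=(y,z)=(\ln(\chi u),\ \chi\ln v),\qquad \sigma=\varepsilon/\chi .$$

Then (1.1) becomes

$$
X_t=A\Delta X+Q(\nabla X)+E(X)+R(X),\qquad\partial_\nu X=0,\tag{2.1}
$$

where

$$
A=\begin{pmatrix}1&-1\\0&\varepsilon\end{pmatrix},\quad
Q=\begin{pmatrix}\nabla y\cdot(\nabla y-\nabla z)\\ \sigma|\nabla z|^2\end{pmatrix},\quad
E=\begin{pmatrix}0\\ e^y\end{pmatrix},\quad
R=\begin{pmatrix}-\kappa e^{z/\chi}+\chi h_1e^{-y}\\ -\chi+\chi h_2e^{-z/\chi}\end{pmatrix}.
$$

For $t<0$ and $s=|x|^2/|t|$, define $X^*=(y^*,z^*)$ by

$$
y^*=\ln\frac{U(s)}{|t|},\qquad z^*=-\gamma\ln|t|-\frac12\int_0^sP .
$$

Direct differentiation shows that $X^*$ solves $X_t=A\Delta X+Q+E$ in $\mathbb R^n\times(-\infty,0)$ provided

$$
\begin{aligned}
2U'&=F-PU,\\
2sF'+nF&=U+sU',\\
\varepsilon(2sP'+nP)&=U-\gamma+sP\left(\tfrac12+\sigma P\right).
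\end{aligned}\tag{2.2}
$$

A *profile with exponent $\gamma$* is a smooth solution of (2.2) on $[0,\infty)$ such that

$$
U\asymp\frac1{1+s},\qquad \frac{|U'|}{U}\le \frac C{1+s},\qquad P=\frac{2\gamma}{1+s}+O\big((1+s)^{-2}\big).
$$

With $\rho=(|t|+|x|^2)^{1/2}$, a profile satisfies

$$
e^{y^*}\asymp\rho^{-2},\qquad e^{z^*}\asymp\rho^{-2\gamma},\qquad|\nabla X^*|\le C\rho^{-1}.\tag{2.3}
$$

So $R$ is of lower order when $\gamma<\chi$.

**Proposition 4.** *Let $n\ge3$.*

- *(a) There are $\varepsilon_n,C_n>0$ such that, for $0<\sigma\le\varepsilon\le\varepsilon_n$, there is a profile with $1<\gamma\le1+C_n\varepsilon^{1/4}$.*
- *(b) If $\sigma=\frac{n-2}{2n}$ and $\varepsilon>0$, there is a profile with $\gamma=2$.*

**Proof of (b).** Put $\alpha=2(n-2)$ and $c=\alpha^2/n+2\alpha\varepsilon$. Substitution shows that

$$
U=\frac{c\,(2n+s)}{(\alpha+s)^2},\qquad F=\frac{2c}{(\alpha+s)^2},\qquad P=\frac4{\alpha+s}
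$$

solve (2.2) with $\gamma=2$. (Up to a constant factor, $U$ is the explicit parabolic–elliptic Keller–Segel profile of [2].) ∎

**Proof of (a).** Throughout, $\varepsilon$ is small. In Steps 1–5, constants depend only on $n$, and $o(1)$ tends to zero as $\varepsilon\to0$, uniformly in all other quantities.

*Step 1: identities.* Where $U,P>0$, set

$$
Y=\frac1P,\quad k=Y',\quad f=\frac FU,\quad g=sP,\quad N=UY,\quad H=fNY,\quad\tau=\gamma-1 .
$$

The three equations (2.2) give

$$
\frac{U'}U=\frac{f-P}2,\qquad \frac{N'}N=\frac f2+\left(k-\tfrac12\right)P,\tag{2.4}
$$

$$
2sf'=1-nf-s(P-f)\left(\tfrac12-f\right),\tag{2.5}
$$

$$
N=\gamma Y-\tfrac s2+\varepsilon n-(\sigma+2\varepsilon k)g.\tag{2.6}
$$

Differentiate (2.6), using (2.4) and $g'=P(1-kg)$. Multiplying by $2Y$ gives

$$4\varepsilon sk'=(2\gamma k-1)Y-(2k-1)N-H-2(\sigma+2\varepsilon k)(1-kg).$$

Insert (2.6) and put $\Phi(k)=(4k-1)(\sigma+2\varepsilon k)$. Then

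$$
4\varepsilon sk'=\tau Y+\left(k-\tfrac12\right)s-H+\varepsilon n-2\sigma-2\varepsilon(n+2)k+\Phi(k)g.\tag{2.7}
$$

One more differentiation yields

$$
4\varepsilon sk''+\big[2\varepsilon(n+4)-s-\Phi'(k)g\big]k'=\mathcal R,\qquad \mathcal R:=\gamma k-\tfrac12-H'+\Phi(k)g'.\tag{2.8}
$$

*Step 2: the shooting family.* Let $\delta=\varepsilon^{1/8}$, and let $(a,b)$ range over the rectangle

$$\mathcal Q=[\varepsilon^{3/4},\varepsilon^{1/4}]\times[\tfrac12-\delta,\tfrac12+\delta].$$

Define $\gamma=1+\tau$ and $U(0)$ by

$$
\Big(1-\frac an\Big)\tau=\frac an+\varepsilon+\frac{2\sigma+\varepsilon(2(n+2)b-n)}a,\qquad U(0)=\gamma+\frac{\varepsilon n}a .
$$

Since $2(n+2)b-n=2+o(1)$,

$$
\frac\varepsilon a\le\tau=\frac an+O\Big(a^2+\frac\varepsilon a\Big)=O(\varepsilon^{1/4}).\tag{2.9}
$$

To solve (2.2) near zero, write $U=U(0)+\frac12\int_0^s(F-PU)$ and insert this in the right sides of the other two equations. Invert $2s\partial_s+n$ by the operator $\varphi\mapsto\frac12\int_0^1\xi^{n/2-1}\varphi(\xi s)\,d\xi$. Every nonconstant term then carries a factor $s$. The contraction principle for bounded holomorphic functions on a small disc gives an analytic solution, depending continuously on $(a,b)$. We continue it as a solution of a regular ODE.

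This solution has $Y(0)=a$ and $f(0)=1/n$. Equation (2.7) gives $k(0)=b$, and (2.5) gives

$$
(n+2)f'(0)=-\Big(\frac1a-\frac1n\Big)\Big(\frac12-\frac1n\Big).\tag{2.10}
$$

Call $[0,s_1]$ *admissible* if the solution exists on it with $U,P>0$ and

$$
\left|k-\tfrac12\right|\le\delta,\qquad 0\le f\le\frac1{n+s}.
$$

*Step 3: estimates on an admissible interval.* We have $a+s/3\le Y\le a+2s/3$. Hence $g\le3$ and $fY\le2/3$, so

$$
-\frac P2\le\frac{U'}U\le-\frac P6 .\tag{2.11}
$$

For $s\le1$, (2.4) gives $|\ln(N/N(0))|\le1+C\delta\ln(1/a)\le C$, and $N(0)\asymp a$. For $s\ge1$, consider $G=sU(1-2f)=Ng(1-2f)\asymp N$. By (2.2), $G'=(n-2)F$, so $0\le G'/G\le Cs^{-2}$. Therefore, on the whole interval,

$$
N\asymp a,\qquad U\asymp\frac a{a+s}.\tag{2.12}
$$

Equation (2.5) reads $(2s\partial_s+n)(f-\frac1n)=O(\frac s{a+s})$. Integration gives $|f-\frac1n|\le C\frac s{a+s}$, and hence $|f'|\le C/(a+s)$. At $s=0$ this bound follows from (2.10). Consequently

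$$H'=N\left(f'Y+\tfrac12f^2Y+\left(2k-\tfrac12\right)f\right)=O(a).$$

Also $\Phi(k)g'=O(\varepsilon/a)$. With (2.9) we obtain

$$
\mathcal R=k-\tfrac12+O(\varepsilon^{1/4}).\tag{2.13}
$$

Next, divide (2.6) by $Y$ and use $\varepsilon P=\varepsilon U/N=O(\varepsilon^{1/4})U$. This gives

$$
1-\frac g2=(1+o(1))\,U-\tau .\tag{2.14}
$$

For $s_1>0$, let $\langle\cdot\rangle$ denote the average over $[0,s_1]$ with weight $w=s^{n/2-1}e^{-s/4}U$. By (2.2), $(s^{n/2}e^{-s/4}F)'=\frac12w(1-g/2)$. Thus

$$
f(s_1)\ \text{ has the sign of }\quad 1-\tfrac12\langle g\rangle=(1+o(1))\langle U\rangle-\tau.\tag{2.15}
$$

*Step 4: each constraint is crossed as soon as it is reached.* Let $[0,s_1]$ be admissible.

(i) Suppose $k(s_1)=\frac12\pm\delta$. Then $\pm\mathcal R(s_1)>0$ by (2.13). If $s_1=0$, (2.8) gives $\pm k'(0)>0$. If $s_1>0$, then $\pm k'(s_1)\ge0$. Equality would give $\pm k''(s_1)>0$ by (2.8), which violates the constraint just to the left of $s_1$. Hence $\pm k'(s_1)>0$ in both cases.

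(ii) Suppose $f(s_1)=0$. Then $s_1>0$ and $f'(s_1)\le0$. Assume $f'(s_1)=0$. Then $g(s_1)=2$ by (2.5), so (2.14) and (2.15) give $\langle U\rangle=(1+o(1))U(s_1)$.

Since $P$ decreases, $P\ge2/s_1$ on $[0,s_1]$. By (2.11), $U\ge e^{1/6}U(s_1)$ on $[0,s_1/2]$. This half-interval carries at least the fraction $2^{-n/2}$ of the weight, because $e^{-s/4}U$ decreases. Hence

$$\langle U\rangle\ge\big(1+2^{-n/2}(e^{1/6}-1)\big)U(s_1),$$

a contradiction. So $f'(s_1)<0$.

(iii) Suppose $s_1>0$ and $f(s_1)=1/(n+s_1)$. Put $\ell=n+s$ and $j=1/f-\ell$. Then $j(s_1)=0$, and $j\ge0$ just to the left of $s_1$. Near $s_1$, (2.5) takes the form

$$
4j'=(3\ell+2)PD+c(s)j,\qquad D=\frac{\ell(\ell-2)}{3\ell+2}-Y,
$$

with $c$ smooth. Moreover,

$$D'=\frac13-\frac{16}{3(3\ell+2)^2}-k<0 .$$

If $j'(s_1)=0$, then $D(s_1)=0$ and $j''(s_1)<0$, which is impossible. Hence $j'(s_1)<0$ and $D(s_1)<0$. As $\ell\ge3$, the last inequality gives $Y(s_1)>3/11$. Since $Y\le a+2s/3$, we also conclude that $s_1>1/4$.

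*Step 5: two sides of the rectangle.*

**If $a=\varepsilon^{3/4}$, case (iii) cannot occur.** Otherwise $[0,\frac14]$ is admissible. Averaging over this interval and using (2.12) and $n\ge3$, we get

$$
\langle U\rangle\le Ca\int_0^{1/4}\frac{s^{n/2-1}}{(a+s)^2}\,ds\le Ca\int_0^\infty\frac{s^{1/2}}{(a+s)^2}\,ds\le Ca^{1/2}=C\varepsilon^{3/8}.
$$

But $\tau\ge\varepsilon^{1/4}$ by (2.9). So (2.15) gives $f(\frac14)<0$, a contradiction.

**If $a=\varepsilon^{1/4}$, case (ii) cannot occur.** Otherwise (2.15) and (2.9) give

$$
\langle g\rangle=2,\qquad\langle U\rangle=(1+o(1))\frac an.\tag{2.16}
$$

By (2.11), $(sw)'\le w(\frac n2-\frac s4-\frac g6)$. Integrating over $[0,s_1]$ yields $\langle s\rangle\le2n-\frac43$. Hence

$$\langle Y\rangle\le a+\left(\tfrac12+\delta\right)\langle s\rangle\le n-\tfrac12 .$$

Put $\vartheta=1/(1-2\delta)$. Then $U'/U\ge-1/(2Y)\ge-\vartheta Y'/Y$ and $U(0)\ge1$, so $U\ge(a/Y)^\vartheta$. Jensen's inequality and $\delta\ln a\to0$ give

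$$
\langle U\rangle\ge\Big(\frac a{n-1/2}\Big)^{\vartheta}=(1+o(1))\frac a{n-1/2}.
$$

This contradicts (2.16).

*Step 6: conclusion.* Fix $\varepsilon$ small. We claim that for some $(a,b)\in\mathcal Q$ every interval $[0,s_1]$ is admissible. Suppose not.

By Step 3, the solution cannot blow up or lose positivity of $U,P$ while it is admissible. So each parameter has a largest admissible interval $[0,s_*]$, and the solution extends beyond $s_*$. The constraints say that the four functions

$$
\tfrac12+\delta-k,\qquad k-\tfrac12+\delta,\qquad f,\qquad\frac{1-(n+s)f}s
$$

are nonnegative. These functions are jointly continuous in $(s,a,b)$. The last two are positive at $s=0$, by (2.10). By Step 4, all four are positive on $[0,s_*)$, and at least one is negative immediately after $s_*$. Hence $s_*$ depends continuously on $(a,b)$.

It follows that the sets

$$
\begin{aligned}
\mathcal A_-&=\{f(s_*)=0\}\cup\{a=\varepsilon^{3/4}\},\\
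\mathcal A_+&=\{\text{the fourth function vanishes at }s_*\}\cup\{a=\varepsilon^{1/4}\},\\
\mathcal K_\pm&=\{k(s_*)=\tfrac12\pm\delta\}
\end{aligned}
$$

are closed and cover $\mathcal Q$. The sets $\mathcal A_\pm$ are disjoint by Step 5. The sets $\mathcal K_\pm$ are disjoint, and they contain the sides $b=\frac12\pm\delta$ by Step 4(i). By the Poincaré–Miranda theorem, the functions

$$\operatorname{dist}(\cdot,\mathcal A_-)-\operatorname{dist}(\cdot,\mathcal A_+),\qquad \operatorname{dist}(\cdot,\mathcal K_-)-\operatorname{dist}(\cdot,\mathcal K_+)$$

have a common zero in $\mathcal Q$. This zero belongs to none of the four sets, a contradiction.

For the resulting solution, (2.6) and (2.12) give $Y=s/(2\gamma)+O(1)$. Together with (2.11) and (2.12), this shows that it is a profile. The bounds on $\gamma$ follow from (2.9). ∎

## 3. Proof of Theorem 1

Choose $c_n$ small. Under either hypothesis of Theorem 1, Proposition 4 gives a profile with $1<\gamma<\chi$. Put $\beta=\gamma/\chi<1$. From now on, constants may depend on all fixed data, but not on $T\in(0,1]$.

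We work on the time interval $[-T,0)$, in $\mathbb R^n$ or in $\Omega$. For $0<\mu<1/4$ and $\mathbb R^2$-valued functions, define

$$
\begin{aligned}
\|g\|_{\mathcal Y}&=\operatorname*{ess\,sup}_{x,t}\,|t|^{1-\mu}|g(x,t)|,\\
\|\phi\|_{\mathcal Z}&=\sup_t\Big(T^{-\mu}\|\phi(t)\|_\infty+|t|^{-\mu}|\phi(0,t)|+|t|^{\frac12-\mu}\|\nabla\phi(t)\|_\infty\Big).
\end{aligned}
$$

Both in $\mathbb R^n$ and in $\Omega$ with Neumann conditions,

$$
e^{tA\Delta}=\begin{pmatrix}e^{t\Delta}&-\int_0^1t\Delta\, e^{t(\xi+(1-\xi)\varepsilon)\Delta}\,d\xi\\0&e^{\varepsilon t\Delta}\end{pmatrix}.
$$

The usual heat semigroup estimates therefore give

$$
\|e^{tA\Delta}g\|_\infty+t^{1/2}\|\nabla e^{tA\Delta}g\|_\infty\le C\|g\|_\infty\qquad(0<t\le1).\tag{3.1}
$$

In $\mathbb R^n$, $e^{tA\Delta}$ is convolution with $t^{-n/2}\Gamma(\cdot/\sqrt t)$ for a matrix-valued Schwartz function $\Gamma$. Since $A$ is triangular, scalar $L^q$ and Schauder theory apply, first to the second component and then to the first. In particular, the Duhamel solutions below are locally $W^{2,1}_q$ for $-T<t<0$ and all $q<\infty$.

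### 3.1. The linearized problem in the whole space

Let $K^*\psi=DQ(\nabla X^*)\nabla\psi+DE(X^*)\psi$.

**Lemma 5.** *For all but finitely many $\mu\in(0,1/4)$ there is a linear map $\mathcal G$ on $\mathcal Y$ such that $\psi=\mathcal Gg$ satisfies*

$$
\psi_t-A\Delta\psi-K^*\psi=g\ \text{ in }\mathbb R^n\times(-T,0),\qquad\|\psi\|_{\mathcal Z}\le C\|g\|_{\mathcal Y}.
$$

**Proof.** The operator is invariant under parabolic scaling, and the two norms scale compatibly. So we may take $T=1$.

Let $\mathcal B$ be the Banach space of $C^1$ maps $\mathbb R^n\to\mathbb R^2$ with finite norm $|\psi(0)|+\|\nabla\psi\|_\infty$. Let $\mathcal B_b$ be its subspace of bounded maps. By (2.3),

$$
|K^*\psi|\le C\big(\rho^{-2}|\psi(0)|+\rho^{-1}\|\nabla\psi\|_\infty\big).\tag{3.2}
$$

By (3.1) and (3.2), Duhamel iteration solves the equation uniquely on compact subintervals of $[-1,0)$, for any initial value in $\mathcal B$ and bounded forcing, with the corresponding linear bounds in $\mathcal B$.

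For $\lambda\in(0,1)$ define $S\psi_0=\psi(\lambda\,\cdot,-\lambda^2)$, where $\psi$ solves the homogeneous equation with $\psi(-1)=\psi_0$. We split $S$ according to Duhamel's formula.

- The free part is $(e^{(1-\lambda^2)A\Delta}\psi_0)(\lambda\,\cdot)$. Its value at the origin defines an operator of finite rank. After this value is subtracted, the remaining operator has norm at most $\lambda\|\Gamma\|_{L^1}$.
- Let $\Psi$ be the integral part, with $\|\psi_0\|_{\mathcal B}\le1$. On $[-1,-\lambda^2]$ we have $|K^*\psi|\le C_\lambda(1+|x|)^{-1}$. The kernel representation gives $|\Psi|+|\nabla\Psi|\le C_\lambda(1+|x|)^{-1}$ and a uniform $C^{1/2}$ bound on $\nabla\Psi$. By Arzelà–Ascoli, this part is compact on $\mathcal B$.

Thus $S\mathcal B_b\subset\mathcal B_b$, and the essential spectral radius of $S$ is at most $\lambda\|\Gamma\|_{L^1}$. Fix $\lambda$ so that this number is less than $\lambda^{1/2}$. The spectrum of $S$ in $\{|\zeta|\ge\lambda^{1/2}\}$ then consists of finitely many eigenvalues of finite algebraic multiplicity.

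For all but finitely many $\mu\in(0,1/4)$, the operator $\hat S=\lambda^{-2\mu}S$ therefore has no spectrum on the unit circle. Let $\Pi$ be the real, finite-rank spectral projection for its spectrum outside the unit disc. The space $V=\Pi\mathcal B_b$ is finite-dimensional and invariant under $\hat S$. The inverse of $\hat S|_V$ exists and has spectral radius less than one. Choose a linear map $\iota:V\to\mathcal B_b$ with $\Pi\iota=\mathrm{id}_V$.

For a solution with forcing $g$, put $\psi_j=\lambda^{-2\mu j}\psi(\lambda^j\cdot,-\lambda^{2j})$. Scaling gives

$$
\psi_{j+1}=\hat S\psi_j+r_j,\qquad r_j\in\mathcal B_b,\qquad\|r_j\|_{\mathcal B}\le C\|g\|_{\mathcal Y},
$$

where $r_j$ depends only on $g$, and does so linearly. We select the initial value

$$\psi_0=-\iota\sum_{i\ge0}\hat S^{-i-1}\Pi r_i .$$

Then $\|\psi_0\|_\infty+\|\psi_0\|_{\mathcal B}\le C\|g\|_{\mathcal Y}$, and

$$
\psi_j=\hat S^j(I-\Pi)\psi_0+\sum_{i<j}\hat S^{j-i-1}(I-\Pi)r_i-\sum_{i\ge j}\hat S^{j-i-1}\Pi r_i .
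$$

The operator powers here decay geometrically, so $\sup_j\|\psi_j\|_{\mathcal B}\le C\|g\|_{\mathcal Y}$. Applying the bound on $[-1,-\lambda^2]$ to each rescaled solution gives

$$|\psi(0,t)|+|t|^{1/2}\|\nabla\psi(t)\|_\infty\le C|t|^\mu\|g\|_{\mathcal Y}.$$

Now (3.2) shows $\|K^*\psi\|_{\mathcal Y}\le C\|g\|_{\mathcal Y}$. Since $|t|^{\mu-1}$ is integrable, Duhamel's formula also gives $\|\psi(t)\|_\infty\le C\|g\|_{\mathcal Y}$. ∎

Fix such a $\mu$ with $\mu<1-\beta$.

### 3.2. An approximate solution

Let $d\le1$ with $\overline{B_{2d}}\subset\Omega$. Choose $\eta\in C_c^\infty(B_{2d};[0,1])$ equal to $1$ on $B_d$. For $|\theta|\le\theta_0\le1$, set

$$
X^a=\eta X^*+(1-\eta)\big(\theta+\ln(\chi\bar u),\ \chi\ln\bar v\big).
$$

The parameter $\theta$ will adjust the mass. The corresponding pair $(u^a,v^a)$ equals $(e^\theta\bar u,\bar v)$ outside $B_{2d}$. Inside $B_{2d}$ it is bounded by $C|x|^{-2}$, with $C$ independent of $d$. As $p<n/2$, it converges to $(e^\theta\bar u,\bar v)$ in $L^p$ when $d\to0$, uniformly in $\theta$ and $t\in[-1,0)$.

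Fix $\theta_0$ and then $d$ so small that, for all these $\theta$ and $t$,

$$
\begin{gathered}
\|u^a-\bar u\|_{L^p}+\|v^a-\bar v\|_{L^p}<\frac\omega2,\\
\pm\int_\Omega(u^a-\bar u)\ge c>0\quad\text{if }\theta=\pm\theta_0 .
\end{gathered}\tag{3.3}
$$

The norms in (3.3) are taken in the original space variable.

Consider the error

$$\mathcal E=-X^a_t+A\Delta X^a+Q(\nabla X^a)+E(X^a)+R(X^a).$$

In $B_d$ it equals $R(X^*)=O(\rho^{-2\beta})$. Outside $B_d$ it is bounded, by (2.3) and the equation for $X^*$. Hence

$$
\|\mathcal E\|_{\mathcal Y}\le CT^{1-\beta-\mu}.\tag{3.4}
$$

The function $X=X^a+\phi$ solves (2.1) if $\partial_\nu\phi=0$ and $L\phi=\mathcal E+\mathcal N(\phi)$. Here

$$
\begin{gathered}
L=\partial_t-A\Delta-K,\qquad K\phi=DQ(\nabla X^a)\nabla\phi+DE(X^a)\phi,\\
\mathcal N(\phi)=Q(\nabla\phi)+\big(0,\ e^{y^a}(e^{\phi_1}-1-\phi_1)\big)+R(X^a+\phi)-R(X^a).
\end{gathered}
$$

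We have $|\phi|\le C\rho|t|^{\mu-1/2}\|\phi\|_{\mathcal Z}$. In $B_d$ this follows from the mean value theorem, and outside $B_d$ from the bound on $\|\phi\|_\infty$. Also $e^{y^a}\le C\rho^{-2}$.

On a fixed ball of $\mathcal Z$, differences of the first two terms of $\mathcal N$ are therefore bounded by $C|t|^{2\mu-1}\|\phi-\tilde\phi\|_{\mathcal Z}$. Differences of the $R$ terms are bounded by $C|t|^{-\beta}T^\mu\|\phi-\tilde\phi\|_{\mathcal Z}$. Since $\mu<1-\beta$, on such a ball

$$
\mathcal N(0)=0,\qquad\|\mathcal N(\phi)-\mathcal N(\tilde\phi)\|_{\mathcal Y}\le CT^\mu\|\phi-\tilde\phi\|_{\mathcal Z}.\tag{3.5}
$$

### 3.3. Correction to an exact solution

Choose $\eta_0\in C_c^\infty(B_d)$ equal to $1$ on $B_{d/2}$. Choose a smooth $\eta_1$ that vanishes on $B_{d/4}$ and equals $1$ outside $B_{d/2}$. For $g\in\mathcal Y$ on $\Omega$, define

$$
\psi^{\rm in}=\mathcal G(g\mathbf 1_{B_{d/2}}),\qquad
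\psi^{\rm out}(t)=\int_{-T}^te^{(t-t')A\Delta}\big(g(t')\mathbf 1_{\Omega\setminus B_{d/2}}\big)\,dt',
$$

where the second formula uses the Neumann semigroup. Put $\mathcal Pg=\eta_0\psi^{\rm in}+\eta_1\psi^{\rm out}$.

By (3.1) and $0<\mu<1/2$,

$$\|\psi^{\rm out}(t)\|_\infty\le CT^\mu\|g\|_{\mathcal Y},\qquad\|\nabla\psi^{\rm out}(t)\|_\infty\le C|t|^{\mu-1/2}\|g\|_{\mathcal Y}.$$

Since $\eta_1(0)=0$, we get $\|\mathcal Pg\|_{\mathcal Z}\le C\|g\|_{\mathcal Y}$. Also $\partial_\nu\mathcal Pg=0$.

Because $K=K^*$ in $B_d$, we have $L\mathcal Pg=g-\mathcal Dg$, with

$$
\mathcal Dg=[A\Delta+K^*,\eta_0]\psi^{\rm in}+[A\Delta,\eta_1]\psi^{\rm out}+K(\eta_1\psi^{\rm out}).
$$

These are first-order expressions whose coefficients vanish in $B_{d/4}$ and are bounded elsewhere. Hence $|\mathcal Dg|\le C(T^\mu+|t|^{\mu-1/2})\|g\|_{\mathcal Y}$, and so

$$
\|\mathcal Dg\|_{\mathcal Y}\le CT^{1/2}\|g\|_{\mathcal Y}.\tag{3.6}
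$$

By (3.4)–(3.6), for small $T$ the map

$$g\mapsto\mathcal E+\mathcal N(\mathcal Pg)+\mathcal Dg$$

is a contraction of the closed unit ball of $\mathcal Y$, uniformly in $\theta$. It depends continuously on $\theta$, which enters only through bounded coefficients outside $B_d$. So its fixed point $g$ is continuous in $\theta$.

With $\phi=\mathcal Pg$, the function $X^a+\phi$ solves (2.1). Parabolic regularity makes it smooth on $\overline\Omega\times(-T,0)$. Thus

$$u=u^ae^{\phi_1},\qquad v=v^ae^{\phi_2/\chi}$$

are positive and satisfy the equations and boundary conditions of (1.1), with $\|\phi\|_\infty\le CT^\mu$.

Take $t=-T/2$ as the initial time. For small $T$, (3.3) gives the required $L^p$ closeness. It also shows that $\int_\Omega(u(\cdot,-T/2)-\bar u)$ has opposite signs at $\theta=\pm\theta_0$. By continuity, this integral vanishes for some $\theta$. Finally, shift time and rename $T/2$ as $T$. Then (2.3) gives (1.3). ∎

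## 4. Proof of Theorem 2

Suppose $T_{\max}<\infty$, and fix $t_0\in(0,T_{\max})$. Then $u\not\equiv0$, so $u>0$ for $t\ge t_0$. Also $v\ge c>0$.

*Step 1: a pointwise bound.* Put $a=\chi/(1-\varepsilon)<1$ and $\varphi=\ln u-a\ln v$. Since $a-\chi=\varepsilon a$, a direct calculation gives

$$
\begin{aligned}
\varphi_t={}&\tfrac1\varepsilon\Delta\varphi+\tfrac1\varepsilon\big(\nabla\varphi+(2a-\chi)\nabla\ln v\big)\cdot\nabla\varphi-a(1-a)|\nabla\ln v|^2\\
&-\kappa v-au-\frac{ah_2}v+a+h_1e^{-\varphi}v^{-a}.
\end{aligned}
$$

The maximum principle bounds $\varphi$ from above. Hence

$$
u\le Cv^a\qquad\text{on }\overline\Omega\times[t_0,T_{\max}).\tag{4.1}
$$

It remains to bound $v$. Let $t_1\in(t_0,T_{\max})$ and $M=\max\{1,\sup_{\Omega\times[t_0,t_1]}v\}$. The following constants do not depend on $t_1$.

*Step 2: a gradient bound.* By (4.1), $|v_t-\Delta v+M^av|\le CM^{1+a}$ on $[t_0,t_1]$. Duhamel's formula gives, on this interval,

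$$
\|\nabla v(t)\|_\infty\le C+CM^{1+a}\int_0^\infty s^{-1/2}e^{-M^as}\,ds\le CM^{1+a/2}.\tag{4.2}
$$

*Step 3: use of the absorption term.* Let $p=n+1$ and $\vartheta=(2+a)/3<1$. Choose an integer $j\ge2$ so large that $N=jp$ satisfies

$$ap+2+a+\vartheta(N-2)\le N .$$

Put $I=\int_\Omega u^pv^N$. Integration by parts in $I'$ produces the term $-\frac{p(p-1)}\varepsilon\int_\Omega u^{p-2}v^N|\nabla u|^2$. It absorbs the terms containing $\nabla u\cdot\nabla v$, by Young's inequality. Using (4.1) and (4.2), we get

$$
\begin{aligned}
I'&\le\int_\Omega u^pv^{N-2}\big(C|\nabla v|^2+Nuv^2+Nh_2v-\kappa pv^3\big)+ph_1\int_\Omega u^{p-1}v^N\\
&\le\int_\Omega u^pv^{N-2}\big(CM^{2+a}-\kappa pv^3\big)+CI+CM^N .
\end{aligned}
$$

The last integrand is positive only where $v\le CM^\vartheta$. There it is at most $CM^{ap+\vartheta(N-2)+2+a}\le CM^N$. Gronwall's lemma gives $I\le CM^N$, that is,

$$\|uv^j\|_{L^p}\le CM^j\qquad\text{on }[t_0,t_1].$$

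*Step 4: conclusion.* We have $(v^j)_t\le\Delta v^j+juv^j+jh_2v^{j-1}$. For $t_0<t_*<t_1$, the $L^p$–$L^\infty$ estimate for the heat semigroup yields

$$
M^j\le1+\sup_{\Omega\times[t_0,t_*]}v^j+C(T_{\max}-t_*)^{1-\frac n{2p}}M^j,
$$

with $C$ independent of $t_*$. Choose $t_*$ so close to $T_{\max}$ that the last coefficient is at most $1/2$. Then $M$ is bounded independently of $t_1$. By (4.1), $u$ is bounded, contradicting $T_{\max}<\infty$. ∎

## 5. Proof of Theorem 3

We use the following reduction from [8, Lemmas 2.1, 2.2 and 3.1]. Let $1\le v_0\in C^2(\overline\Omega)$ be radial with $\partial_\nu v_0=0$, and let $m=\int_\Omega u_0>0$. If (1.2) fails, then

$$
w_t=\Delta w+k(t)w^{1+\chi},\qquad k=\frac m{\int_\Omega w^\chi},\qquad\partial_\nu w=0,\qquad w(0)=v_0\tag{5.1}
$$

has a radial classical solution $w\ge1$ on $[0,T/2)$. Its derivative $w_r$ is continuous up to $t=0$ and of class $C^{2,1}$ for $r,t>0$. If $v_0$ is nonincreasing, the maximum principle gives $w_r\le0$.

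We construct one $v_0$ for which such a solution cannot exist for any $m\ge m_0$. As in [8], we use a Friedman–McLeod function [7]. The new point is to truncate it at a moving level. (For blow-up in related nonlocal equations, see [5].) Constants below are independent of $m\ge m_0$ and of the amplitude $M$.

Fix $q\in(1+2\chi/n,\,1+\chi)$ and set

$$
\bar w(r)=3+\Big(\frac{q-1}2r^2\Big)^{-\frac1{q-1}},\qquad c_0=\Big(\int_\Omega\bar w^\chi\Big)^{-1}>0 .
$$

For large $M$, let

$$\ell=M^{-(q-1)/2}<R/2,\qquad v_0=1+M(1-r^2/\ell^2)_+^4 .$$

Then $v_0'+r(v_0-2)_+^q\le0$. For a large constant $\Lambda$, put

$$
t_m=\frac1{\Lambda m}<\frac T2,\qquad\zeta=(w-2-\Lambda mt)_+,\qquad J=w_r+r\zeta^q .
$$

If $J(\cdot,t)\le0$ and $t\le t_m$, integration in $r$ gives $w(\cdot,t)\le\bar w$, and so $k(t)\ge c_0m$. This applies in particular at $t=0$.

**Claim.** *If $\Lambda$ is large enough, then $k\ge c_0m$ on $[0,t_m]$.*

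Suppose $k\ge c_0m/2$ and $w(R,\cdot)\le2$ on $[0,t_1]$, where $t_1\le t_m$. By continuity, it suffices to improve these bounds to $k\ge c_0m$ and $w(R,\cdot)\le3/2$.

Where $J>0$ we have $\zeta>0$, and differentiation gives

$$
J_t-J_{rr}-\frac{n-1}rJ_r+\Big(\frac{n-1}{r^2}-(1+\chi)kw^\chi+2q\zeta^{q-1}\Big)J\le r\zeta^{q-1}\,\Xi,
$$

where

$$\Xi=kw^\chi\big(qw-(1+\chi)\zeta\big)+2q\zeta^q-q\Lambda m .$$

Since $w-3\le\zeta\le w$ and $c_0m/2\le k\le m/|\Omega|$,

$$
\frac\Xi m\le-\frac{c_0}2(1+\chi-q)w^{1+\chi}+\frac{3(1+\chi)}{|\Omega|}w^\chi+\frac{2q}{m_0}w^q-q\Lambda .
$$

For large $\Lambda$ this is nonpositive for all $w\ge1$. Moreover, $J=0$ at $r=0$ and $r=R$, and $J\le0$ at $t=0$. The maximum principle gives $J\le0$. Hence $w\le\bar w$ and $k\ge c_0m$ on $[0,t_1]$.

On the annulus $R/2\le r\le R$ we now have $w\le\bar w(R/2)$, $w_t-\Delta w\le Cm$ and $w(\cdot,0)=1$. Comparison with $1+C_1(R-r)^2+C_2mt$, for suitable $C_1$ and $C_2$, gives

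$$w(R,t)\le1+C_2/\Lambda\le3/2$$

for large $\Lambda$. This proves the claim.

We finish with Kaplan's argument [9]. Let $\varphi\ge0$ be the first Dirichlet eigenfunction of $B_\ell$, normalized by $\int\varphi=1$. Its eigenvalue is $\lambda_1\ell^{-2}=\lambda_1M^{q-1}$, where $\lambda_1$ is that of the unit ball. By Jensen's inequality and the claim, $I=\int_{B_\ell}w\varphi$ satisfies

$$
I'\ge-\lambda_1M^{q-1}I+c_0mI^{1+\chi}\ \text{ on }(0,t_m],\qquad I(0)\ge cM .
$$

Since $q-1<\chi$, for large $M$ this gives $I'\ge\frac12c_0mI^{1+\chi}$ for every $m\ge m_0$. So $I$ becomes infinite no later than the time $2/(\chi c_0m(cM)^\chi)$. For $M$ large, independently of $m$, this time is less than $t_m<T/2$. This contradicts the existence of $w$, and (1.2) follows. ∎
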